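\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\newtheorem{numThm}{Theorem}
\newtheorem{numCor}{Corollary}
\newtheorem{numLem}{Lemma}
\newtheorem{numProp}{Proposition}
\newtheorem{numDef}{Definition}

\title{The Universality of Iterative Decoding on\\Extracted Graphical Models for Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extraction problem asks, for a given code, for a small graphical model on which iterative decoding performs well. For the classical algebraic codes it has been approached through bounds on the topology of models and through search heuristics, and neither approach has shown whether such models exist. This work proves that they exist whenever the code can be decoded efficiently by any means. Every Boolean circuit that decodes a binary linear code from hard decisions or quantized reliabilities is converted into a sparse generalized Tanner graph for the same code. On this graph the unmodified sum-product algorithm, with the flooding schedule, settles on decisions that are as reliable as those of the circuit. For the binary symmetric channel, the size of the graph is linear in the size of the circuits that decode and compute the syndrome, and min-sum decoding with seven-bit messages suffices.

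BCH, Goppa and Reed-Solomon codes therefore have models of polynomial size on which iterative decoding matches algebraic decoding. On finite symmetric channels with finite, nonzero log-likelihood ratios, the complexity of iterative decoding on the best model is polynomially equivalent to the circuit complexity of decoding. Every binary linear code has a polynomial-size model for nearest-codeword decoding in polynomially many iterations if and only if $\mathsf{NP}\subseteq\mathsf{P/poly}$. Finally, two hypotheses are shown to be necessary: without hidden variables, or with inputs that are exactly zero, the size of the model must be exponential in the dual distance.
\end{abstract}

\section{Introduction}\label{intro_sec}
A graph of parity checks describes a code, and it also describes a decoder, namely the sum-product algorithm run on that graph \cite{Ga62,Ta81,Wi96,Fo01}. Modern codes are designed around this correspondence. The graph is chosen so that the decoder works, and the code is whatever the graph defines. The Bose-Chaudhuri-Hocquenghem (BCH), Reed-Solomon (RS) and Reed-Muller (RM) codes were defined without reference to any graph. Halford and Chugg \cite{HaCh06} called the task of finding a good graph for such a fixed code an \textit{extractive} problem and began its systematic study.

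Earlier work on extraction is of two kinds:
\begin{itemize}
\item \textit{Structural bounds.} The cut-set bound \cite{Wi96}, the tree-inducing cut-set bound \cite{HaCh06} and the vertex-cut bound \cite{Ka08} show that a simple model of a good code needs a rich cyclic topology. Related results exclude Tanner graphs with no cycles or no short cycles \cite{EtTrVa99,HaGrCh06}. These bounds restrict the graphs that can realize a code, but do not determine whether decoding succeeds on the graphs that remain.
\item \textit{Heuristics.} Hidden variables have been added in order to sparsify a graph or to remove its short cycles \cite{YeChFo02,SaVa05,HaCh06}. Other methods alter the algorithm, by adapting the graph to the received word \cite{JiNa06} or by learning weights for the messages \cite{Na18}. The evidence for these methods comes from simulation.
\end{itemize}
The basic existence question has thus remained open. For example, no model of polynomial size appears to have been known on which the sum-product algorithm corrects a constant fraction of symbol errors in an RS code of constant rate.

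This work answers the existence question for all binary linear codes at once: \textit{a code has a small model on which iterative decoding works if and only if it has a small decoding circuit.} The models belong to the most restrictive class considered in \cite{HaCh06} that allows hidden variables. All variables are binary, all constraints are repetition or single parity-check constraints, and nothing enters the graph except the channel output. The algorithm uses no weights, decimation or special schedule.

The idea is the following. A hidden variable may vanish on every codeword and still carry informative messages. For instance, the message that arrives at a variable equal to a parity check of the code reports whether the hard decisions violate that check. A computation can therefore be carried out in the signs of such messages. Three obstacles must be overcome. Messages travel backward as well as forward. They arrive at different times and with different magnitudes. And the graph contains no constant that could serve as a negation or as a threshold.

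Following the background in Section \ref{background_sec}, components that overcome these obstacles are developed in Section \ref{components_sec}. Their storage element exploits the amplification of messages around cycles, which is familiar as a cause of error floors \cite{BuSi14}. Their logic borrows the majority element of von Neumann \cite{vN56} and the self-timing of asynchronous circuits \cite{MuBa59}. The extraction theorem is proved in Section \ref{extraction_sec}, and its consequences for classical codes and for the complexity of extraction are drawn in Section \ref{interpretation_sec}. Section \ref{limits_sec} shows that its hypotheses cannot be dropped. Open problems are collected in Section \ref{conc_sec}.

\section{Background}\label{background_sec}
\subsection{Generalized Tanner Graphs}
Throughout, $\C\subset\F_2^n$ is a linear code of dimension $k<n$ whose dual has minimum distance $d^\perp$. The coordinates are ordered so that $\C$ has a parity-check matrix $H=[B\mid I_{n-k}]$.

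A \textit{generalized Tanner graph} is a bipartite graph of variables and checks in which every check has degree at least two. The variables $X_1,\ldots,X_n$ are \textit{visible} and the others are \textit{hidden}. An assignment of bits to the variables is \textit{valid} if, at every check, the bits at the ends of its edges sum to zero. The graph is a graph \textit{for} $\C$ if restriction to the visible variables is a bijection from the valid assignments onto $\C$. Its \textit{size} is its number of edges. Parallel edges are permitted during the construction and are removed in its last step.

\subsection{Message Passing}
The input is a vector $\bm L\in\mathbb{R}^n$ of log-likelihood ratios (LLRs), where positive values favor the bit $0$. Put $L_v=L_i$ if $v=X_i$, and $L_v=0$ if $v$ is hidden. An edge $f$ between a variable $v$ and a check $c$ carries a message $\alpha_f$ toward $v$ and a message $\beta_f$ toward $c$. The flooding schedule starts from $\alpha_f(0)=0$ and computes
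\begin{align}
S_v(t)&=L_v+\sum_{f\text{ at }v}\alpha_f(t),\\
\beta_f(t)&=\big[S_v(t)-\alpha_f(t)\big]_\Omega,\\
\alpha_f(t+1)&=\mathop{\boxplus}_{f'\text{ at }c,\ f'\neq f}\beta_{f'}(t).
\end{align}
Here $S_v$ is the \textit{belief} of $v$, and $[\cdot]_\Omega$ denotes clipping to $[-\Omega,\Omega]$. The value $\Omega=\infty$ gives the exact algorithm. The sum-product rule is
\begin{equation}
x\boxplus y=2\artanh\big(\tanh(x/2)\tanh(y/2)\big).
\end{equation}
The sign of $y=x_1\boxplus\cdots\boxplus x_m$ is the product of the signs of the $x_j$, and
\begin{equation}\label{box_eq}
|y|\leq\min_j|x_j|,\qquad e^{-|y|}\leq\sum_je^{-|x_j|}.
\end{equation}
The second inequality follows from the identity $e^{-(x\boxplus x')}=(e^{-x}+e^{-x'})/(1+e^{-x-x'})$. It implies that $|y|\geq\min_j|x_j|-\ln m$. The min-sum rule has the same sign and has magnitude $\min_j|x_j|$, so it also satisfies (\ref{box_eq}).

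A graph \textit{decodes $\bm L$ to $\bm x$ at iteration $t$} if $(-1)^{x_i}S_{X_i}(t)\geq1$ for all $i$.

\subsection{Quantizers and Circuits}
A \textit{quantizer of precision} $P$, where $P$ is a positive integer, is a list of $Q\leq P$ thresholds $\theta_1,\ldots,\theta_Q\in[1/P,P]$. It maps $\bm L$ to hard decisions $\bm h$ and reliability bits $\bm r$:
\begin{equation}
h_i=\bm 1\{L_i<0\},\qquad r_{ij}=\bm 1\{|L_i|>\theta_j\}.
\end{equation}
The case $Q=0$ is hard-decision decoding. The input $\bm L$ is \textit{admissible} if every $|L_i|$ lies in $[1/P,P]$ and is at distance at least $1/P$ from every threshold.

Circuits are built from two-input XOR and AND gates, identity gates and the constant $1$. The size $|\Phi|$ of a circuit $\Phi$ counts its inputs, outputs and gates, and $D(\Phi)$ is its depth. By a theorem of Hoover, Klawe and Pippenger \cite{HoKlPi84}, a circuit with $m$ outputs can be given fan-out at most two by inserting identity gates, so that its size becomes $O(|\Phi|)$ and its depth $O(D(\Phi)+\log m)$.

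A \textit{syndrome circuit} $\Psi$ computes $\bm h\mapsto H\bm h$ with XOR and identity gates. One always exists with $|\Psi|=O(n^2)$ and $D(\Psi)=O(\log n)$.

\section{Computing with Parity Checks}\label{components_sec}
Fix a precision $P$, put $\Lambda=50P$, and assume that $\Omega\geq\Lambda$.

\subsection{Delays}
To \textit{subdivide} an edge $W$ times is to replace it by a path through $W$ new checks and $W$ new hidden variables, all of degree two. This does not change the code. The new nodes forward messages unchanged, so the messages on the edge are delayed by $W$ iterations in each direction, and zeros are delivered in the meantime.

\begin{numLem}\label{delay_lemma}
If every edge is subdivided $\ell\geq1$ times, the new graph has no parallel edges and has girth at least $4\ell+2$. The belief of an original variable $v$ at iteration $t$ is $S_v(\lfloor t/(2\ell+1)\rfloor)$.
\end{numLem}
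\begin{IEEEproof}
Each edge becomes a path of length $2\ell+1$, and each original cycle has at least two edges. A passage from an original variable through an original check to an original variable now takes $2\ell+1$ iterations instead of one, and nothing nonzero arrives during the first passage. The last claim follows by induction on $\lfloor t/(2\ell+1)\rfloor$.
\end{IEEEproof}

\subsection{Cells}
A \textit{loop} at a variable is a degree-two check with both of its edges at that variable. A loop constrains nothing, but it returns the messages of the variable to it.

\begin{numDef}
A \textit{cell} is a hidden variable $v$ with $K$ loops, whose other edges are divided into \textit{write edges} and $F$ \textit{read edges}. It is required that $K\geq\max\{5F,150\}$, and that every check with a read edge at $v$ has at least two read edges at $v$.
\end{numDef}

The second requirement is what makes the graph directional. By (\ref{box_eq}), a message that returns along a read edge is no larger than a message that the cell itself has just sent along another one. This holds whatever happens elsewhere in the graph.

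Each cell will be assigned a start time $\tau_v\geq1$ and a sign $\sigma_v=\pm1$. The sign is $(-1)^{\text{bit}}$, for the bit that the cell is meant to store. Let $w_v(t)$ be the sum of the messages $\alpha_f(t)$ on the write edges, and call $A_v(t)=\min\{|S_v(t)|,\Omega\}$ the \textit{strength} of the cell.

\begin{numDef}
A cell $v$ is \textit{sound} at a time $t<\tau_v$ if all of its incoming messages vanish. It is sound at a time $t\geq\tau_v$ if $\sigma_vS_v(t)\geq\Lambda$ and
\begin{align}
0\leq\sigma_v\alpha_f(t)&\leq|S_v(t)|/4&&\text{on loop edges},\\
|\alpha_f(t)|&\leq|S_v(t)|/100&&\text{on read edges}.
\end{align}
\end{numDef}

A sound cell sends only zeros before its start time. From then on $A_v(t)\geq\Lambda$, and every read edge $f$ satisfies
\begin{equation}\label{read_eq}
0.99A_v(t)\leq\sigma_v\beta_f(t)\leq1.01A_v(t).
\end{equation}

\begin{numLem}\label{cell_lemma}
A cell $v$ that is sound at time $t$ is sound at time $t+1$ in each of the following cases:
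\begin{enumerate}
\item $t+1<\tau_v$, and all messages arriving on write edges at time $t+1$ vanish.
\item $t+1=\tau_v$, and $\sigma_vw_v(t+1)\geq\Lambda$.
\item $t\geq\tau_v$, and $\sigma_vw_v(t+1)\geq-KA_v(t)/4$.
\end{enumerate}
In the third case $A_v(t+1)\geq\min\{\Omega,KA_v(t)\}$.
\end{numLem}
\begin{IEEEproof}
In the first two cases $v$ sends only zeros at time $t$. The messages that arrive on its loop and read edges at time $t+1$ therefore vanish, and the claim follows.

In the third case write $A=A_v(t)$. Each of the $2K$ loop edges receives at time $t+1$ the message sent on its partner at time $t$, so $\sigma_v\alpha_f(t+1)\in[3A/4,A]$. By (\ref{box_eq}) and (\ref{read_eq}), each read edge receives a message of magnitude at most $1.01A$. Hence
\begin{equation}
\sigma_vS_v(t+1)\geq\Big(\frac{3K}{2}-\frac K4-1.01F\Big)A\geq KA.
\end{equation}
Since $K\geq150$, all the conditions of soundness follow.
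\end{IEEEproof}

\subsection{Gates}
A check \textit{of type $u^iv^j$ writing to} a variable $o$ has $i$ edges at $u$, $j$ edges at $v$ and one edge at $o$. Other monomials are interpreted in the same way. When $u$, $v$ and $o$ are cells, the edges at $u$ and $v$ are read edges and the edge at $o$ is a write edge.

A gate with input cells $u,v$ is a cell $o$ written by \textit{two copies} of each check listed in Table \ref{gate_table}. Its start time is one more than the latest start time of its inputs, and its bit is the value of the gate on their bits. The two inputs may be the same cell.

\begin{table}[t]
\centering
\caption{The gates, and the constraints that they impose on valid assignments.}\label{gate_table}
\begin{tabular}{c||c|c}
Gate&Checks writing to $o$&Constraint\\
\hline\hline
identity&$u^3$&$o=u$\\
\hline
XOR&$u^3v^3$&$o=u+v$\\
\hline
AND&$u^3v^2,\ u^2v^3,\ u^2v^2$&$o=u=v=0$
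\end{tabular}
\end{table}

The bit stored in a cell should not be confused with the value of that variable in a valid assignment. The AND gate imposes a linear constraint on the values, while it computes a nonlinear function of the stored bits.

\begin{numLem}\label{gate_lemma}
If a gate and its inputs are sound at time $t$, then the gate is sound at time $t+1$. If it has $K$ loops, its strength satisfies $A_o(t+1)\geq\min\{\Omega,KA_o(t)\}$.
\end{numLem}
\begin{IEEEproof}
Every check writing to $o$ reads every input. All of them therefore send zero to $o$ until every input has started, which is the first case of Lemma \ref{cell_lemma}.

Afterward, let $M\geq\Lambda$ be the least strength of an input at time $t$. By (\ref{box_eq}) and (\ref{read_eq}), each check sends to $o$ a message of magnitude at most $1.01M$ and at least $0.99M-\ln6\geq0.95M$. For the identity and XOR gates these messages have sign $\sigma_o$. For the AND gate the three types have signs $\sigma_u$, $\sigma_v$ and $+1$, whose majority is $\sigma_o$. In all cases
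\begin{equation}
\sigma_ow_o(t+1)\geq2(2\cdot0.95-1.01)M\geq\Lambda.
\end{equation}
The second or third case of Lemma \ref{cell_lemma} applies.
\end{IEEEproof}

Thus a gate waits for its later input, and the repeated edges equalize the magnitudes that enter the majority vote. No synchronization of the circuit is needed.

\subsection{Thresholds}
The curvature of the sum-product rule supplies an absolute scale for reliabilities. For $x>0$ put
\begin{equation}
g(x)=x\boxplus x=\ln\cosh x,\qquad\varphi(x)=\frac{g(g(x))}{g(x)}\in(0,1).
\end{equation}
Note that $g(g(x))=x\boxplus x\boxplus x\boxplus x$.

\begin{numLem}\label{threshold_lemma}
Let $b=160\Lambda P^6$, let $x,\theta\in[1/P,P]$, and let $a=\lceil b\varphi(\theta)\rceil$. Then $b\,g(g(x))\geq\Lambda$. If $|x-\theta|\geq1/P$, then
\begin{equation}
\sgn(x-\theta)\big(b\,g(g(x))-a\,g(x)\big)\geq2\Lambda.
\end{equation}
\end{numLem}
\begin{IEEEproof}
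On $[0,1]$ one has $g'(y)=\tanh y\geq y/2$, and so $g(y)\geq y^2/4$. On $[1/P,P]$ it follows that $g'\geq1/(2P)$, $g\geq1/(4P^2)$ and $g\circ g\geq1/(64P^4)$. The last bound gives the first claim.

For $0<y\leq P$,
\begin{equation}
\frac{d}{dy}\frac{g(y)}{y}=\frac1{y^2}\int_0^yu\sech^2u\,du\geq\frac1{5P^2}.
\end{equation}
Since $g(x)\leq x$, the chain rule gives $\varphi'\geq1/(10P^3)$ on $[1/P,P]$. Therefore
\begin{equation}
\sgn(x-\theta)\big(b\varphi(x)-a\big)\geq\frac{b}{10P^4}-1\geq8\Lambda P^2.
\end{equation}
Multiplying by $g(x)$ completes the proof.
\end{IEEEproof}

The subtraction in Lemma \ref{threshold_lemma} requires a negative sign. This will be obtained from any violated parity check. When no parity check is violated, there is nothing to correct.

\section{The Extraction Theorem}\label{extraction_sec}
\subsection{Statement}
Fix a quantizer of precision $P$ and a syndrome circuit $\Psi$. Let $\Phi$ be any circuit that maps a syndrome and a vector of reliability bits to a vector in $\F_2^n$, regarded as an estimate of the error pattern. The associated decision is
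\begin{equation}\label{decision_eq}
\widehat{\bm x}=\begin{cases}\bm h&\text{if }H\bm h=\bm0,\\ \bm h+\Phi(H\bm h,\bm r)&\text{otherwise.}\end{cases}
\end{equation}
Put $\Delta=1$ if $Q=0$, and $\Delta=D(\Psi)+\log n$ otherwise. Below, $\kappa$ is a fixed polynomial and all implied constants are absolute.

\begin{numThm}[Extraction Theorem]\label{main_thm}
For every $\ell\geq1$ there is a generalized Tanner graph for $\C$ with no parallel edges, girth at least $4\ell+2$, degrees at most $\kappa(P)$ and size
\begin{equation}
O\big(\ell\,(|\Phi|+|\Psi|+\kappa(P)\,n\Delta)\big),
\end{equation}
together with an integer $T=O\big(\ell\,(D(\Phi)+D(\Psi)+\log n)\big)$, such that the following holds.

For every admissible $\bm L$ and every $\Omega\in[50P,\infty]$, the sum-product algorithm decodes $\bm L$ to $\widehat{\bm x}$ at every iteration $t\geq T$. If $\Omega=\infty$, the magnitudes of the visible beliefs tend to infinity. If $Q=0$, the same statements hold for the min-sum algorithm.
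\end{numThm}

\subsection{The Construction}
\subsubsection{Logic}
Two circuits without constants are formed. The first takes $\bm h$ as input and applies $\Psi$ to obtain $\bm s=H\bm h$. It then computes the OR $z$ of the bits of $\bm s$ by a balanced tree, using $x\vee y=x+y+xy$. (If $\bm s$ has only one bit, take $z=s_1s_1$.) Its outputs are $\bm s$, $z$, and $n$ further copies $z_1,\ldots,z_n$ of $z$. The second circuit is $\Phi$ with the constant $1$ replaced by the input $z$. Its outputs are denoted $e_1,\ldots,e_n$.

Give each circuit fan-out at most two, with a separate identity gate at each input and each output. The first circuit then has depth $D_1=O(D(\Psi)+\log n)$. Connect its outputs $\bm s$ and $z$ to the second circuit, and replace every gate by a cell as in Table \ref{gate_table}.

\subsubsection{Sensors}
The inputs $h_i$ and $r_{ij}$ are supplied by cells of the same names, called the \textit{sensors} of position $i$. Let $b$ be as in Lemma \ref{threshold_lemma} and let $a_j=\lceil b\varphi(\theta_j)\rceil\in[1,b]$.
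\begin{itemize}
\item The cell $h_i$ is written by $b$ checks of type $X_i^3$.
\item The cell $r_{ij}$ is written by $a_j$ checks of type $X_i^2z_i^2$ and by $b$ checks of type $X_i^4z_i^3$.
\end{itemize}
The edges between $X_i$ and these checks are called \textit{probes}. Let $E=3b+\sum_j(2a_j+4b)$ be their number. Subdivide every probe $W$ times, where $W=0$ if $Q=0$ and $W=D_1+1$ otherwise.

\subsubsection{Outputs}
The visible variable $X_i$ is written by $4E$ \textit{output checks} of type $h_i^3e_i^3\prod_jr_{ij}^2$. The factors $r_{ij}^2$ do not affect any sign. They keep the output small relative to every sensor that it could disturb.

\subsubsection{Loops}
The sensors and the cells $z_i$ and $e_i$ receive $K_1=100E^2$ loops each. They have at most $12E+28$ read edges. Every other cell has at most $28$ read edges and receives $150$ loops. The definition of a cell is thus met in all cases.

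\subsubsection{Start Times and Bits}
The sensor $h_i$ starts at time $W+1$ and is meant to store the hard decision $h_i$. The sensor $r_{ij}$ starts at time $\tau_{z_i}+1$ and is meant to store the product of $z$ and the reliability bit $r_{ij}$. These choices determine the start times and bits of all gates. If $\tau_i$ denotes the latest start time of a sensor of position $i$, then
\begin{equation}\label{start_eq}
\tau_i\leq2W+1.
\end{equation}

If $z=1$, the cells $e_i$ are meant to store $\Phi(\bm s,\bm r)$. If $z=0$, every input of the second circuit is zero, and so is every output. In both cases the intended bits satisfy $h_i+e_i=\widehat x_i$.

\subsection{Proof of Theorem \ref{main_thm}}
\subsubsection{The Graph Realizes $\C$}
Consider a valid assignment with visible part $\bm x$. The cell $h_i$ has value $x_i$, and the cells of $\Psi$ have the values that $\Psi$ computes from $\bm x$. Each syndrome bit enters an AND gate, possibly through identity gates, so Table \ref{gate_table} forces $H\bm x=\bm0$. The cells that compute $z$ then have value zero. So do the cells $r_{ij}$, and hence so do all cells of the second circuit. Thus $\bm x\in\C$, and $\bm x$ determines the assignment.

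Conversely, for $\bm x\in\C$ these values satisfy all checks that write to cells. They also satisfy the output checks, each of which reduces to $x_i+3x_i=0$.

\subsubsection{A Recursion at the Visible Variables}
Fix an admissible $\bm L$. Let $V_i(t)$ be the largest magnitude of a message sent by $X_i$ on a probe up to time $t$. Let $N_i(t)$ be the least strength among the cells read by the output checks of $X_i$.

Suppose that all cells are sound at time $t$. If one of the cells defining $N_i$ has not started, then $N_i(t)=0$ and the output checks send zero to $X_i$. Otherwise $N_i(t)\geq\Lambda$. By (\ref{box_eq}) and (\ref{read_eq}), and since $\ln(6+2Q)\leq0.09\Lambda$, each output check then sends to $X_i$ a message with
\begin{equation}\label{output_eq}
0.9N_i(t)\leq(-1)^{\widehat x_i}\alpha_f(t+1)\leq1.01N_i(t).
\end{equation}

Every check that writes to a sensor has at least two probes. By (\ref{box_eq}), each message from such a check that reaches the sensor or $X_i$ at time $t+1$ has magnitude at most $V_i(t)$. Consequently
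\begin{equation}\label{rec_eq}
V_i(t+1)\leq\min\{\Omega,\ P+EV_i(t)+5EN_i(t)\}.
\end{equation}

\subsubsection{All Cells Remain Sound}
It is proved by induction on $t$ that every cell is sound at time $t$, and that
\begin{equation}\label{guard_eq}
V_i(t)\leq A_v(t)
\end{equation}
for every sensor $v$ of position $i$ that has started by time $t$. Both statements hold at time $0$. Assume them up to time $t$.

First, $X_i$ receives only zeros at all times $t'\leq\min\{t+1,\tau_i\}$. Indeed, a message arriving on a probe at time $t'$ is either an initial zero or was computed from messages of time $t'-W-1$. By (\ref{start_eq}) this time is at most $W$, when no sensor has started. A message arriving from an output check was computed at time $t'-1<\tau_i$, when some sensor has not started. It follows that
\begin{equation}\label{quiet_eq}
X_i\text{ sends }L_i\text{ on every probe at all such times }t'.
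\end{equation}

The gates are sound at time $t+1$ by Lemma \ref{gate_lemma}. For a sensor $v$ of position $i$, the three cases of Lemma \ref{cell_lemma} are checked in turn. Write $x=|L_i|$.

\textit{Before the start time.} The checks writing to $h_i$ have received only zeros on their probes. Those writing to $r_{ij}$ receive zeros from $z_i$. In either case they send zero to $v$.

\textit{At the start time.} By (\ref{quiet_eq}), every probe delivers $L_i$. Each check writing to $h_i$ sends a message with the sign of $L_i$ and magnitude at least $g(g(x))$. Lemma \ref{threshold_lemma} gives $\sigma_vw_v(t+1)\geq\Lambda$.

Now let $v=r_{ij}$. The messages from $z_i$ have sign $(-1)^z$ and magnitude at least $0.99\Lambda$. By (\ref{box_eq}), combining a number $y\in(0,P]$ with at most three of them reduces its magnitude by at most $3e^{P-0.99\Lambda}$. There are at most $2b$ checks writing to $v$, so $w_v(t+1)$ differs from
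\begin{equation}\label{compare_eq}
a_j\,g(x)+(-1)^z\,b\,g(g(x))
\end{equation}
by at most $6be^{P-0.99\Lambda}=960\Lambda P^6e^{-48.5P}\leq\Lambda$. By Lemma \ref{threshold_lemma}, the number (\ref{compare_eq}) has magnitude at least $2\Lambda$. It is negative exactly when $z=1$ and $x>\theta_j$. Again $\sigma_vw_v(t+1)\geq\Lambda$.

\textit{After the start time.} At most $E$ checks write to $v$. By (\ref{guard_eq}),
\begin{equation}
|w_v(t+1)|\leq EV_i(t)\leq EA_v(t)\leq K_1A_v(t)/4.
\end{equation}

Hence every sensor is sound at time $t+1$, and its strength satisfies $A_v(t+1)\geq\min\{\Omega,K_1A_v(t)\}$.

It remains to prove (\ref{guard_eq}) at time $t+1$. If $t+1\leq\tau_i$, then $V_i(t+1)=x\leq\Lambda$ by (\ref{quiet_eq}), which suffices. Otherwise every sensor $v$ of position $i$ has started by time $t$. Each of $P$, $V_i(t)$ and $N_i(t)$ is then at most $A_v(t)$, and (\ref{rec_eq}) gives
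\begin{equation}
V_i(t+1)\leq\min\{\Omega,7EA_v(t)\}\leq A_v(t+1).
\end{equation}
This completes the induction.

\subsubsection{The Visible Beliefs}
All cells defining $N_i$ have $K_1$ loops, so
\begin{equation}\label{growth_eq}
N_i(t+1)\geq\min\{\Omega,K_1N_i(t)\}.
\end{equation}
Put $Y(t)=\min\{\Omega,P(7E)^t\}$. Since $V_i(0)\leq P\leq Y(t)$, induction using (\ref{rec_eq}) and (\ref{growth_eq}) gives
\begin{equation}
V_i(t)\leq\max\{N_i(t),Y(t)\}.
\end{equation}

Let $\tau^\star=O(D(\Phi)+D(\Psi)+\log n)$ be the latest start time of any cell. For $t\geq2\tau^\star$, the inequality $K_1\geq(7E)^2$ yields
\begin{equation}
N_i(t)\geq\min\{\Omega,\Lambda K_1^{t-\tau^\star}\}\geq Y(t),
\end{equation}
and hence $V_i(t)\leq N_i(t)$. The belief of $X_i$ is the sum of $4E$ output messages, $E$ probe messages and $L_i$. By (\ref{output_eq}),
\begin{align}
(-1)^{\widehat x_i}S_{X_i}(t+1)&\geq3.6EN_i(t)-EN_i(t)-P\nonumber\\
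&\geq N_i(t).
\end{align}
This is at least $\Lambda$, and it tends to infinity if $\Omega=\infty$.

\subsubsection{Size, Girth and Min-Sum}
The cells with $150$ loops account for $O(|\Phi|+|\Psi|+n)$ edges. The remaining edges number at most $n(W+1)$ times a polynomial in $P$, and all degrees are bounded by a polynomial in $P$. Subdividing every edge $\ell$ times and applying Lemma \ref{delay_lemma} gives the stated graph, with $T=(2\ell+1)(2\tau^\star+1)$.

If $Q=0$, the proof uses only the sign rule, the inequalities (\ref{box_eq}), and the bound $x\boxplus x\boxplus x\geq g(g(x))$. All of these hold for the min-sum rule.\hfill$\square$

\subsection{Arbitrary Decoders}
The decision (\ref{decision_eq}) depends on the hard decisions only through the syndrome and a final addition. On a symmetric channel this costs nothing. That fact is standard, and underlies syndrome-based learned decoders \cite{BeChKi18}. The version for circuits is included in the next proof.

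Consider a binary-input memoryless symmetric channel \cite{RiUr08} whose LLR is finite and nonzero almost surely. If $\bm c$ is transmitted, then $\bm h=\bm c+\bm\varepsilon$, where the joint law of $\bm\varepsilon$ and the reliabilities $|L_i|$ does not depend on $\bm c$. Given the reliabilities, the bits $\varepsilon_i$ are independent, and each equals $1$ with probability less than $1/2$.

\begin{numThm}\label{decoder_thm}
Let $\Gamma$ be any circuit that estimates a uniformly chosen transmitted codeword from $(\bm h,\bm r)$ with block error probability $p_\Gamma$. Let $\delta$ be the probability that $\bm L$ is not admissible. Then there is a graph as in Theorem \ref{main_thm}, with $\Gamma$ in place of $\Phi$ in the bounds, with the following property. For every transmitted codeword $\bm c$, with probability at least $1-p_\Gamma-\delta$, the graph decodes $\bm L$ to $\bm c$ at every iteration $t\geq T$.
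\end{numThm}
\begin{IEEEproof}
For $\bm c_0\in\C$ define
\begin{equation}
\Phi_{\bm c_0}(\bm s,\bm r)=\bm y+\Gamma(\bm y,\bm r),\qquad\bm y=(\bm0,\bm s)+\bm c_0.
\end{equation}
This circuit has size $O(|\Gamma|)$ and depth $D(\Gamma)+O(1)$. If $\bm s=H\bm\varepsilon$, then $\bm c'=\bm y+\bm\varepsilon$ is a codeword, and $\Phi_{\bm c_0}(\bm s,\bm r)=\bm\varepsilon$ exactly when $\Gamma(\bm c'+\bm\varepsilon,\bm r)=\bm c'$.

For uniform $\bm c_0$, the word $\bm c'$ is uniform and independent of $(\bm\varepsilon,\bm r)$. Hence some $\Phi_{\bm c_0}$ fails to output $\bm\varepsilon$ with probability at most $p_\Gamma$. Given the reliabilities and the event $\bm s=\bm0$, the most probable error pattern is $\bm0$. The first line of (\ref{decision_eq}) therefore does not increase the error probability. Now apply Theorem \ref{main_thm}.
\end{IEEEproof}

If $\Gamma$ corrects a nonzero error pattern for every transmitted codeword, then that pattern has nonzero syndrome and is output by every $\Phi_{\bm c_0}$. Worst-case guarantees are thus preserved as well.

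\section{Interpretation of the Extraction Theorem}\label{interpretation_sec}
\subsection{Classical Codes}
For a channel with finitely many outputs and finite, nonzero LLRs, place a threshold between each two consecutive values of $|L_i|$. For a sufficiently large constant $P$, every input is admissible and is determined by $(\bm h,\bm r)$. Then $\delta=0$, and the graphs have bounded degree.

For the additive white Gaussian noise (AWGN) channel at a fixed signal-to-noise ratio, $|L_i|$ has a bounded density and a finite mean. Hence $\delta=O(n(Q+1)/P)$, and polynomial precision suffices. Note that the sum-product algorithm is given the exact LLRs here. The quantization takes place inside the graph.

Every polynomial-time algorithm has circuits of polynomial size. The algebraic decoders of \cite{MaSl78} and \cite{KoVa03} thus give the following.

\begin{numCor}\label{classical_cor}
Let $\C$ be a binary BCH code, a binary Goppa code or the binary image of an RS code.
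\begin{enumerate}
\item There is a graph for $\C$ of bounded degree and size $n^{O(1)}$ on which both the sum-product and the min-sum algorithm, with inputs $L_i=\pm1$, correct every error pattern of weight less than half the designed distance. For RS codes the weight is counted in symbols.
\item For RS codes on a fixed AWGN channel and every $\epsilon>0$, there is a graph of size $(n/\epsilon)^{O(1)}$ whose sum-product block error probability is at most $\epsilon$ above that of the Koetter-Vardy algorithm, run with polynomial interpolation cost on any symmetric quantization of the LLRs to polynomially many levels.
\end{enumerate}
In both cases $n^{O(1)}$ iterations suffice.
\end{numCor}

Erasures can be handled for every code, provided that they are not presented to the decoder as zeros.

\begin{numCor}\label{erasure_cor}
Every binary linear code has a graph of bounded degree and size $O(n^3)$ with the following property. Give each received bit the LLR $\pm3$ according to its value, and give each erased bit the LLR $+1$. Then the sum-product algorithm corrects every erasure pattern that maximum-likelihood decoding corrects.
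\end{numCor}
\begin{IEEEproof}
Take $P=3$ and the single threshold $\theta_1=2$, so that $\bm r$ identifies the erasures. Let $\Phi$ solve $H\bm\varepsilon=\bm s$ by Gaussian elimination, for $\bm\varepsilon$ supported on the erased positions. For a correctable pattern the solution is unique.
\end{IEEEproof}

RM codes of constant rate achieve the capacity of the erasure channel under maximum-likelihood decoding \cite{Ku17}. By Corollary \ref{erasure_cor}, they also achieve it under sum-product decoding with this initialization, on graphs of cubic size.

\subsection{The Complexity of Extraction}
Theorem \ref{decoder_thm} has a converse, so it determines up to a polynomial what extraction can achieve.

\begin{numThm}\label{equivalence_thm}
Fix a symmetric channel with finitely many outputs and finite, nonzero LLRs. For binary linear codes $\C_n$ of length $n$ and numbers $\epsilon_n$, the following are equivalent:
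\begin{enumerate}
\item The codes $\C_n$ have decoding circuits of polynomial size with block error probability at most $\epsilon_n$.
\item The codes $\C_n$ have generalized Tanner graphs of polynomial size on which the exact sum-product algorithm decodes to the transmitted codeword, at some polynomially bounded iteration $T_n$, with probability at least $1-\epsilon_n$.
\end{enumerate}
\end{numThm}
\begin{IEEEproof}
The first statement implies the second by Theorem \ref{decoder_thm}. Conversely, suppose that a graph of size $N$ is run for $T$ iterations. Its messages are bounded by $P(N+1)^{T}$. Each update has at most $N$ arguments and is $1$-Lipschitz in each of them. Arithmetic with $O(T\log N)$ bits therefore determines all final beliefs to within $1/2$. The operation
\begin{equation}
x\boxplus y=\sgn(xy)\min\{|x|,|y|\}+\ln\frac{1+e^{-|x+y|}}{1+e^{-|x-y|}}
\end{equation}
can be evaluated in time polynomial in the number of bits. Hence a circuit of size polynomial in $n$, $N$ and $T$ reproduces every decision whose belief has magnitude at least $1$.
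\end{IEEEproof}

For hard decisions the correspondence is tighter. Take $P=1$, $L_i=\pm1$, $\Omega=50$ and the min-sum rule. All messages are then integers in $[-50,50]$, and one iteration on a graph of size $N$ is a circuit of size $O(N)$. In the other direction, Theorem \ref{main_thm} gives a graph of size $O(|\Phi|+|\Psi|)$.

\begin{numCor}\label{np_cor}
The inclusion $\mathsf{NP}\subseteq\mathsf{P/poly}$ holds if and only if there is a polynomial $p$ such that every binary linear code of length $n$ has a graph of size at most $p(n)$ on which the exact sum-product algorithm decodes every $\bm L\in\{\pm1\}^n$ to a nearest codeword at iteration $p(n)$.
\end{numCor}
\begin{IEEEproof}
If the inclusion holds, circuits of polynomial size find a minimum-weight solution of $H\bm\varepsilon=\bm s$, and Theorem \ref{main_thm} applies. Conversely, the simulation in the proof of Theorem \ref{equivalence_thm} turns the graphs into nearest-codeword circuits of polynomial size. Bruck and Naor \cite{BrNa90} exhibited a fixed sequence of codes for which finding a nearest codeword is $\mathsf{NP}$-hard.
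\end{IEEEproof}

This is a barrier for the program of bounding models through their topology. Any superpolynomial lower bound on the cost of iterative nearest-codeword decoding that covers all generalized Tanner graphs would prove $\mathsf{NP}\not\subseteq\mathsf{P/poly}$.

Good models may also exist and yet be hard to find. The public code of the McEliece cryptosystem \cite{Mc78} is a permuted Goppa code, so it has the graph of Corollary \ref{classical_cor}. An efficient procedure that extracted such a graph from a generator matrix would break the system.

\section{The Limits of Extraction}\label{limits_sec}
The construction uses hidden variables and nonzero inputs. Both are indispensable when the dual distance is large. The graphs in this section have no parallel edges.

\subsection{Graphs without Hidden Variables}
\begin{numProp}\label{tanner_prop}
Let a graph for $\C$ have $N$ edges and no hidden variables, and let $|L_i|\in[1/P,P]$ for all $i$. If
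\begin{equation}
2N\artanh\big((\tanh P)^{d^\perp-1}\big)<1/P,
\end{equation}
then every sum-product belief has the sign of its channel LLR at every iteration.
\end{numProp}
\begin{IEEEproof}
Every check is a nonzero dual codeword and so has degree at least $d^\perp$. Suppose that $\sum_f|\alpha_f(t)|<1/P$, as holds at $t=0$. Then all $|\beta_f(t)|\leq2P$, and each $|\alpha_f(t+1)|$ is at most $2\artanh((\tanh P)^{d^\perp-1})$. The supposition therefore holds at time $t+1$.
\end{IEEEproof}

For fixed $P$, redundant parity checks alone thus correct nothing until the graph has $e^{\Omega(d^\perp)}$ edges.

\subsection{Inputs That Are Exactly Zero}
For graphs without hidden variables, the number of checks needed for erasure decoding was studied in \cite{ScVa06}. The next bound allows hidden variables. Its proof follows the pattern of width arguments in proof complexity \cite{BeWi01}.

\begin{numThm}\label{erasure_thm}
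Let $d^\perp\geq5$, and consider any graph for $\C$ with $N$ edges. Suppose that each position is erased independently with probability $p$, that erased positions receive $L_i=0$, and that the other LLRs are arbitrary. With probability at least
\begin{equation}
1-3N(1-p)^{d^\perp/4},
\end{equation}
every erased position has belief zero at every iteration.
\end{numThm}
\begin{IEEEproof}
Order the neighbors $v_1,\ldots,v_m$ of each check. List the linear forms $v_j$, $v_1+\cdots+v_j$ and $v_j+\cdots+v_m$, for all checks and all $j$. The list has at most $3N$ entries.

Say that $J\subseteq\{1,\ldots,n\}$ \textit{represents} a form if the form equals $\sum_{i\in J}x_i$ on all valid assignments. Put $w=\lfloor(d^\perp-1)/4\rfloor\geq1$. Two representations of a form differ by a dual codeword, so each form has at most one representation of size at most $2w$. By the union bound, except with probability $3N(1-p)^{w+1}\leq3N(1-p)^{d^\perp/4}$, no listed form has a representation that avoids the erasures and has size in $(w,2w]$. Assume that this is so.

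Call a form \textit{light} if it has a representation of size at most $w$ that avoids the erasures. By the assumption, a listed form that is the sum of two light forms is light. The zero form and the unerased visible variables are light.

By induction on time, every variable that sends or receives a nonzero message is light. Indeed, a variable that sends a nonzero message is unerased or has received one. If a check sends a nonzero message to $v_j$, then all of its other neighbors have sent nonzero messages and are light. Adding them one at a time shows that $v_1+\cdots+v_{j-1}$ and $v_{j+1}+\cdots+v_m$ are light. Their sum is $v_j$, which is therefore light.

Finally, an erased visible variable cannot be light, since this would give a nonzero dual codeword of weight at most $w+1<d^\perp$.
\end{IEEEproof}

There are binary linear codes with dual distance $\Omega(n)$ that are decodable from $\Omega(n)$ errors in polynomial time \cite{Sh09}; see also \cite{HoWe20}. By Theorem \ref{decoder_thm}, they have graphs of polynomial size that succeed on a binary symmetric channel with some constant crossover probability $p>0$. By Theorem \ref{erasure_thm}, \textit{every} graph of size $2^{o(n)}$ fails on the erasure channel with erasure probability $2p$, under the standard initialization. Yet the first channel is a degraded version of the second. Iterative decoding is therefore not monotone in the quality of the channel, even after the graph has been optimized.

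\section{Conclusion and Future Work}\label{conc_sec}
This work showed that the sum-product algorithm on generalized Tanner graphs can reproduce the performance of any decoding circuit for a binary linear code. For finite symmetric channels with finite, nonzero LLRs, this reduces the existence question of extraction to the circuit complexity of decoding, and it gives a positive answer for the classical algebraic codes. Hidden variables and nonzero inputs were both shown to be necessary.

The constants in the construction are very large, and the graphs decode no better than the circuits from which they are built. The result concerns what iterative decoding can do, and is not a proposal for a practical decoder.

Three questions remain open. First, the beliefs obtained here have the correct signs but are not calibrated. It would be of interest to make them converge to approximate posterior LLRs whenever a small circuit can compute these. Second, the proof uses the flooding schedule, and a construction that tolerates every fair schedule would be stronger. Third, many of the hidden variables vanish on all codewords. This is permitted in \cite{Fo01,HaCh06}, but not in the essential realizations of \cite{Ka08}, where every local configuration must extend to a global one. Whether essential realizations are universal is unknown.

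\end{document}
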